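\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\I}{\mathbf{1}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Cov}{Cov}

\title{Non-Universal Decay of the Effective Conductivity\\ on Poisson Perforated Domains}
\author{Claude}
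\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $\R^d$, $d\ge3$, perforated by unit balls around the points of a Poisson process of intensity $\lambda$. Its effective conductivity is expected to vanish like $(\lambda_c-\lambda)^t$ at the percolation threshold of the remaining material. The narrow-neck argument of Halperin, Feng and Sen predicts $t=d+\frac12$ in high dimensions, whereas the mean-field value for lattices is $3$. We prove that the conductivity is at most $C(\lambda_c-\lambda)^{d-33}$. Hence the exponent is at least the predicted one up to an additive constant, and it is not the mean-field one for $d\ge37$. We also obtain a power-law bound in every dimension $d\ge3$, and corresponding bounds for weakly conducting holes. No assumption on the critical percolation behavior is made.
\end{abstract}

\tableofcontents

\section*{Introduction}

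Homogenization on a randomly perforated domain condenses the geometry into a few coefficients, above all the effective conductivity $\A$, see \cite{JKO}. The basic example of an irregular perforation is the Boolean model of a Poisson point process, whose complement is known as the Swiss cheese model. Heida, Jahnel and Vu \cite{HJV} derived a limit equation on such domains under the hypothesis $\A>0$. They verified this hypothesis as long as the holes do not percolate. When further holes are added, the material falls apart at a critical intensity $\lambda_c$ and the limit equation degenerates. This paper is about the rate at which that happens.

In physics the answer has been accepted since the 1980s. One expects $\A\approx(\lambda_c-\lambda)^t$. Halperin, Feng and Sen \cite{HFS,FHS} observed that $t$ need not be the exponent of lattice percolation. The reason is the feature that also obstructs the analysis in \cite{HJV}: neighboring holes leave arbitrarily narrow necks. A neck of width $\delta$ has conductance of order $\delta^{d-3/2}$. Inserted into Straley's formula \cite{Str}, which was confirmed to all orders of the $(6-d)$-expansion in \cite{SJ}, this gives
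\[
t=\max\big\{t_{\mathrm{lattice}},\ (d-2)\nu+d-\tfrac32\big\}\,,
\]
with $\nu$ the correlation length exponent. Above six dimensions one replaces $(d-2)\nu$ and $t_{\mathrm{lattice}}$ by their mean-field values $2$ and $3$, and arrives at $t=d+\frac12$.

The closest rigorous work concerns discrete networks. Chayes and Chayes \cite{CC} proved inequalities between transport exponents and percolation exponents, and Golden \cite{Gol} bounded $t$ for a hierarchical model. Gu, Hutchcroft and Li \cite{GHL} recently studied conductivity and diffusivity for slightly supercritical lattice percolation in high dimensions. For the vacant set of the Boolean model, exponential decay of connections for $\lambda>\lambda_c$ is known \cite{DRT}. We are not aware of an earlier proof of $t\neq3$ for this model in any dimension, nor of $t>0$ in any dimension $d\ge3$.

We prove
\[
\A\le C(\lambda_c-\lambda)^{t_d}\,,\qquad t_d:=\max\big\{d-33,\tfrac1{120}\big\}\,.
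\]
Two obstacles separate the physical argument from a proof:
\begin{enumerate}
\item It presupposes that the correlation length is a power of $|\lambda-\lambda_c|^{-1}$, with an exponent that stays bounded as $d\to\infty$. We know of no such estimate for the vacant set; compare the exponential bound for lattices in \cite{DKT}.
\item Disjoint vacant paths may depend on the same holes. Moreover, an explored vacant cluster is bounded by holes that reach into the unexplored region. The usual independence arguments therefore fail.
\end{enumerate}
We bypass the correlation length and argue as follows:
\begin{enumerate}
\item We block all necks of width less than $\delta$. On the length scale $n$ this costs an energy of about $n^2\delta^{d-1/2}$, and it moves the model across the threshold (Lemma \ref{lem:necks}).
\item Suppose that the remaining medium still conducts well up to the scale $\delta^{-q}$. Then slabs are crossed by many paths that can be concatenated without dependence (Theorem \ref{thm:links}).
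\item Isotropy forces such paths to merge into large clusters (Lemmas \ref{lem:seed-high} and \ref{lem:seed-low}).
\item Paths and large clusters together produce percolation above $\lambda_c$, which is impossible (Theorem \ref{thm:criterion}). The essential point is that $q=16$ suffices in all high dimensions.
\end{enumerate}

The material is arranged as follows:
\begin{itemize}
\item Section \ref{sec:setting} states the main theorem and the two estimates behind it.
\item Section \ref{sec:necks} treats the necks.
\item Section \ref{sec:sprinkling} describes the effect of lowering the intensity.
\item Sections \ref{sec:links}, \ref{sec:criterion} and \ref{sec:seeds} contain the crossings of slabs, the percolation criterion and the construction of large clusters.
\item Section \ref{sec:proof} completes the proof.
\end{itemize}

\section*{Notation}

\noindent\fbox{\begin{minipage}{0.97\textwidth}
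\textbf{General notation}
\begin{itemize}
\item $m:=d-1\ge2$. We write $x=(x',x_d)\in\R^m\times\R$ and call $x_d$ the height. The origin is $o$.
\item $\B_r(x)\subset\R^d$ and $\B'_r(y)\subset\R^m$: open balls, centered at $o$ if no center is given
\item $|A|$: Lebesgue measure in $\R^d$, or in $\R^m$ for subsets of horizontal planes
\item $\K_z:=z+[0,1]^d$ and $[A]:=\{z\in\Z^d\,|\,\K_z\cap A\ne\emptyset\}$
\item $c,C$: positive constants that depend only on $d$ and may change between lines
\end{itemize}
\end{minipage}}

\medskip
\noindent\fbox{\begin{minipage}{0.97\textwidth}
\textbf{Notation defined in the text}
\begin{itemize}
\item $V$, $\lambda_c$, $\A(\lambda,\kappa)$: vacant set, threshold, conductivity (Definitions \ref{def:vacant} and \ref{def:A})
\item $\Mod$, $\Gamma_n$, $\M_\lambda(n)$: modulus, long paths, coarse conductivity (Definition \ref{def:mod})
\item $s$, $N$, $L$, $\lessapprox$, $\ll$: scales and their comparison (Assumption \ref{assu:H})
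\item $\fC_n$, $U^\pm$, $\mu(U)$: components in a cylinder and their ports (Definition \ref{def:link})
\end{itemize}
\end{minipage}}

\section{Setting and main result}\label{sec:setting}

\subsection{Effective conductivity near the threshold}

\begin{defn}[Vacant set and threshold]\label{def:vacant}\ \\
Let $d\ge3$ and let $\X$ be a Poisson point process on $\R^d$ of intensity $\lambda$, with law $\P_\lambda$. The \emph{vacant set} is $V=V(\X):=\{x\,|\,\dist(x,\X)>1\}$. We set
\[
\lambda_c:=\sup\big\{\lambda\,|\,\P_\lambda(V\text{ has an unbounded component})>0\big\}\,.
\]
\end{defn}

It is classical that $0<\lambda_c<\infty$, see \cite{MR,DRT}. Other radii are covered by scaling. In all auxiliary results, intensities lie in $[\lambda_c/2,2\lambda_c]$.

\begin{defn}[Effective conductivity]\label{def:A}\ \\
Give the holes the conductivity $\kappa\in[0,1]$. Then
\[
\A(\lambda,\kappa):=\lim_{M\to\infty}M^{-d}\,\E_\lambda\Big[\inf_{v\in C_0^\infty((0,M)^d)}\int_{(0,M)^d}\big(\I_V+\kappa\I_{V^\complement}\big)\,|e_1-\nabla v|^2\,dx\Big]\,.
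\]
\end{defn}

The limit exists by subadditivity. It is non-increasing in $\lambda$, non-decreasing in $\kappa$, and lies in $[\kappa,1]$. For $\kappa=0$ this is the variational formula for perforated domains in \cite{JKO,HJV}. By isotropy, the homogenized matrix is $\A(\lambda,\kappa)$ times the identity.

\begin{thm}[Decay of the effective conductivity]\label{thm:main}\ \\
Let $d\ge3$ and $t_d=\max\{d-33,\frac1{120}\}$. There is a $C=C(d)$ such that for all $\lambda>0$ and $\kappa\in[0,1]$
\[
\A(\lambda,\kappa)\le C\big((\lambda_c-\lambda)_++\kappa^{1/d}\big)^{t_d}\,.
\]
\end{thm}

\begin{rem}[Consequences and limitations]\
\begin{itemize}
\item If $\A(\lambda,0)=(\lambda_c-\lambda)^{t+o(1)}$, then $t\ge d-33$. So $t>3$ for $d\ge37$, and $t$ does not become constant above any critical dimension.
\item At the threshold we get $\kappa\le\A(\lambda_c,\kappa)\le C\kappa^{1-33/d}$. The two exponents agree in the limit $d\to\infty$.
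\item We prove neither a lower bound for $\A(\lambda,0)$ nor the existence of $t$. The numbers $33$ and $\frac1{120}$ are not optimized. In $d=3$ the bound is far too weak to separate the model from the lattice.
\end{itemize}
\end{rem}

\subsection{Reduction to a coarse conductivity}

We compare $\A$ with a quantity that records which paths are vacant but ignores the width of the necks. It is a version of Duffin's discrete extremal length \cite{Duf}.

\begin{defn}[Modulus and coarse conductivity]\label{def:mod}\ \\
For a weight $w:\Z^d\to[0,\infty)$ and a path $\gamma$, put $w[\gamma]:=\sum_{z\in[\gamma]}w(z)$ and $\|w\|^2:=\sum_zw(z)^2$. The \emph{modulus} of a family $\Gamma$ of paths in a bounded set is
\[
\Mod\Gamma:=\min\big\{\|w\|^2\,|\,w[\gamma]\ge1\text{ for all }\gamma\in\Gamma\big\}\,.
\]
Let $\Gamma_n$ be the family of paths in $V\cap\B_{10n}$ whose endpoints have distance at least $4n$. The \emph{coarse conductivity} on scale $n$ is
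\[
\M_\lambda(n):=n^{2-d}\,\E_\lambda[\Mod\Gamma_n]\,.
\]
\end{defn}

The modulus is monotone and subadditive in $\Gamma$. It depends only on the finitely many sets $[\gamma]$, so minimizers can be chosen measurably.

\begin{lem}[Blocking the necks]\label{lem:necks}\ \\
For $0<\delta\le\frac14$ and every integer $n\ge100d$,
\[
\A(\lambda,\kappa)\le C\,\M_{\lambda(1+\delta)^d}(n)+Cn^2\big(\delta^{d-1/2}|\log\delta|^m+\kappa\,\delta^{-1/2}\big)\,.
\]
\end{lem}

This is proved in Section \ref{sec:necks}.

\begin{thm}[Coarse conductivity beyond the threshold]\label{thm:coarse}\ \\
Let $q:=16$ if $d\ge34$ and $q:=1.245$ if $3\le d\le33$. For every sufficiently small $\delta>0$ there is an integer $n\in[100d,\delta^{-q}]$ with
\[
\M_{\lambda_c+\delta}(n)<\delta^{t_d}\,.
\]
\end{thm}

The proof occupies Sections \ref{sec:sprinkling}--\ref{sec:proof}.

\section{Narrow necks (proof of Lemma \ref{lem:necks})}\label{sec:necks}

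Let $\W$ be the union of the convex hulls of all $d$-element subsets of $\X$ that fit into a closed ball of radius $1+\delta$. This closed set consists of flat walls, which span the narrow necks. The next lemma rests on Kerstein's description of the vacant set by Voronoi edges \cite{Ker}.

\begin{lem}[Paths that avoid the walls]\label{lem:shadow}\ \\
Let $\gamma$ be a path of diameter greater than $12$ that avoids $\W$. Then there is a path in $\{x\,|\,\dist(x,\X)>1+\delta\}$ that stays within distance $6$ of $\gamma$ and whose endpoints are within distance $6$ of those of $\gamma$.
\end{lem}

\begin{proof}
Add to $\X$ a maximal set of points that have distance at least $5$ from $\X$ and from each other, and call the union $Y$. Every point of $\R^d$ is within distance $5$ of $Y$. Take a Delaunay triangulation of $Y$; its circumradii are at most $5$. After a perturbation by less than $1$, the path $\gamma$ still avoids $\W$ and runs through finitely many simplices, at least two, passing from one to the next through a common facet. Join the circumcenters of consecutive simplices by segments.

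Let $u$ lie on the segment belonging to the facet $F$. Since Voronoi cells are convex, all $d$ vertices of $F$ are nearest points of $Y$ to $u$. Hence $u$ is within distance $5$ of every point of $F$. If $\dist(u,Y)\le1+\delta$, these vertices have mutual distances less than $5$. They then belong to $\X$, so $F\subset\W$. This is impossible because $\gamma$ meets $F$.
\end{proof}

\begin{lem}[Volume of the necks]\label{lem:volume}\ \\
With $\eta:=\sqrt\delta$, we have $\P(\dist(o,\W)\le\eta)\le C\eta$ and
\[
\P\big(o\in V,\ \dist(o,\W)\le\eta\big)\le C\eta^{2d+1}|\log\eta|^m\,.
\]
\end{lem}

\begin{proof}
The walls have bounded intensity, and the $\eta$-neighborhood of each has volume at most $C\eta$. This gives the first bound.

On the second event there are distinct $p_0,\dots,p_m\in\X$ in a ball $\overline{\B}_{1+\delta}(u)$, with $|p_i|>1$, and a convex combination $x=\sum a_ip_i$ with $|x|\le\eta$. We order the points so that $a_0\ge\dots\ge a_m$. Then
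\[
1<\sum_ia_i|p_i|^2=\sum_ia_i|p_i-u|^2-|x-u|^2+|x|^2\le1+4\eta^2-|x-u|^2\,.
\]
Consequently $|u|\le3\eta$, $|p_i|\le1+4\eta$ and $a_i(|p_i|-1)\le4\eta^2$. For $1\le j\le m$, let $b_j$ be the smallest of the numbers $\eta,2\eta,4\eta,\dots$ that is at least $a_j$. Since $a_0\ge1/d$, we obtain
\begin{equation}\label{eq:shells}
1<|p_0|\le1+C\eta^2\,,\qquad1<|p_j|\le1+C\eta^2/b_j\,.
\end{equation}
Choose an orthonormal basis $f_1,\dots,f_d$, depending only on $p_1,\dots,p_m$, such that $p_i$ lies in the span of $f_1,\dots,f_i$. From $a_0p_0=x-\sum_{i\ge1}a_ip_i$ we get
\[
|p_0\cdot f_j|\le Cb_j\quad(j\le m)\,,\qquad|p_0\cdot f_d|\le C\eta\,.
\]
So $p_0$ lies in a centered box $P$ of volume $C\eta\prod_jb_j$. As $P$ is star-shaped, it meets the unit sphere in a set of area at most $d|P|$, and it meets the first shell in \eqref{eq:shells} in a set of volume at most $C\eta^2|P|$.

For fixed $(b_j)_j$, the possible tuples $(p_0,\dots,p_m)$ therefore have Lebesgue measure at most
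\[
C\eta^3\prod_jb_j\cdot\prod_j\frac{\eta^2}{b_j}=C\eta^{2d+1}\,.
\]
There are at most $C|\log\eta|^m$ choices of $(b_j)_j$, and the Mecke formula \cite{LP} gives the claim.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:necks}]
The process $\X/(1+\delta)$ has intensity $\lambda(1+\delta)^d$. For $j\in\lfloor n/d\rfloor\Z^d$, let $w_j$ be the minimizing weight for the family $\Gamma_n$ of this process, with $\B_{10n}(j)$ in place of $\B_{10n}$. Put $w:=\max_jw_j$ and
\[
g(x):=n\sum_{z\in\Z^d}w(z)\,\I\big\{|(1+\delta)z-x|\le2\sqrt d+7\big\}+\frac n\eta\,\I\{\dist(x,\W)\le\eta\}\,.
\]
This function is upper semi-continuous and locally bounded.

Let $\gamma$ be a polygonal path from $x$, stopped when it first reaches $\partial\B_{6n}(x)$. We claim that $\int_\gamma g\ge n$. If $\gamma$ meets $\W$, the second term of $g$ suffices. Otherwise, divide the path from Lemma \ref{lem:shadow} by $1+\delta$. The result $\tilde\gamma$ belongs to one of the above families, so $w[\tilde\gamma]\ge1$. For each $z\in[\tilde\gamma]$, the corresponding indicator in $g$ equals $1$ on a part of $\gamma$ of length at least $1$. This proves the claim.

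Cutting into such pieces, every polygonal path from $y$ to $x$ satisfies $6\int_\gamma g\ge|x-y|-6n$. Therefore
\[
u(x):=\inf\Big\{y_1+6\int_\gamma g\ \Big|\ y\in\R^d,\ \gamma\text{ polygonal from }y\text{ to }x\Big\}
\]
is locally Lipschitz, with $x_1-6n\le u(x)\le x_1$ and $|\nabla u|\le6g$ almost everywhere.

In Definition \ref{def:A} we may use Lipschitz functions of compact support. We take $v=\zeta\,(x_1-u)$, where the cut-off $\zeta$ equals $1$ outside a boundary layer of width $1$ and has bounded gradient. The layer contributes $O(M^{d-1})$ in expectation, and elsewhere $e_1-\nabla v=\nabla u$. The points $j$ have density at most $Cn^{-d}$, so the first term of $g$ contributes at most $C\M_{\lambda(1+\delta)^d}(n)$. The second term is bounded by Lemma \ref{lem:volume}.
\end{proof}

\section{Sprinkling estimates}\label{sec:sprinkling}

In Lemmas \ref{lem:clear}--\ref{lem:glue}, the process $\X$ may also be restricted to a slab. An event is \emph{decreasing} if it is preserved when points are removed. We use the FKG inequality for Poisson processes and, for events $E$ that depend on a bounded window containing $\#\X$ points, Russo's formula
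\begin{equation}\label{eq:russo}
\frac d{d\lambda}\P_\lambda(E)=\frac1\lambda\Cov_\lambda(\#\X,\I_E)=\int\E_\lambda\big[\I_E(\X\cup\{x\})-\I_E(\X)\big]\,dx\,,
\end{equation}
see \cite[Chapters 19 and 20]{LP}.

\begin{lem}[Clearing a ball]\label{lem:clear}\ \\
If $E$ is decreasing and depends on a bounded window, then for every $\rho>0$
\[
\sum_{z\in\Z^d}\P_\lambda\big(\X\notin E,\ \X\setminus\B_\rho(z)\in E\big)\le-C(d,\rho)\,\frac d{d\lambda}\P_\lambda(E)\,.
\]
\end{lem}

\begin{proof}
Condition on the points outside $B=\B_\rho(z)$. Let $P_j$ be the probability of exactly $j$ points in $B$, and $g_j$ the probability of $E$ in that case. The summand becomes
\[
\sum_jP_j(g_0-g_j)=\sum_j(g_j-g_{j+1})\sum_{i>j}P_i\le\lambda|B|e^{\lambda|B|}\sum_jP_j(g_j-g_{j+1})\,.
\]
Here $|B|\sum_jP_j(g_j-g_{j+1})$ is minus the contribution of $B$ to the integral in \eqref{eq:russo}. For a restricted process, replace $B$ by its part in the slab. The balls have bounded overlap.
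\end{proof}

The next lemma adapts the steepness argument of Grimmett and Piza \cite{GP}, with the modulus in place of the Hamming distance.

\begin{lem}[Large modulus forces a connection]\label{lem:steep}\ \\
Let $\Gamma$ be a deterministic family of paths in a bounded set and $\Gamma(\X)$ the subfamily of vacant ones. Then, for $\eta>0$,
\[
\P_{\lambda-\eta}\big(\Gamma(\X)=\emptyset\big)\le\exp\big(-c\eta\,\E_\lambda[\Mod\Gamma(\X)]\big)\,.
\]
\end{lem}

\begin{proof}
Let $f:=\Mod\Gamma(\X)$ and $E:=\{f=0\}=\{\Gamma(\X)=\emptyset\}$. An added point only destroys paths through one unit ball, and these have modulus at most a constant $C_0$. So $f+C_0\#\X$ and $\I_E$ are both increasing. The FKG inequality gives
\[
C_0\Cov(\#\X,\I_E)\ge-\Cov(f,\I_E)=\E[f]\,\P(E)\,.
\]
Hence $\frac d{d\lambda}\log\P_\lambda(E)\ge c\,\E_\lambda[f]$, unless $\P_\lambda(E)$ vanishes identically. Integrate, using that $\E_\lambda[f]$ is non-increasing.
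\end{proof}

Let $D$ be a closed ball, or a cylinder $\overline{\B'_r}\times[1,T-1]$ with at most two vertical unit segments attached to its flat sides. For finite $B\subset D$, let $\cC_B(\X)$ be the union of the components of $V(\X)\cap D$ that meet $B$. We write $a\leftrightarrow B$ if $a\in\cC_B(\X)$. The following proof uses the exploration behind the differential inequality of \cite{DT}. Gluing inequalities without sprinkling were proposed for lattices in \cite{KN}.

\begin{lem}[Gluing independent clusters]\label{lem:glue}\ \\
Let $\X,\X'$ be independent with intensity $\lambda$. For $a\in D$ and $0<\eta\le1$,
\[
\P_{\lambda-\eta}(a\leftrightarrow B)\ge c\eta\,\P\big(\dist(\cC_{\{a\}}(\X'),\cC_B(\X))<1\big)\,.
\]
\end{lem}

\begin{proof}
Let $Q$ be the union of the cubes $\K_z$ with $z\in[B\cup\cC_B(\X)]$, and let $S$ be its closed $1$-neighborhood. The set $B\cup\cC_B(\X)$ lies in the interior of $Q$. Hence changing $\X$ outside $S$ changes neither $\cC_B(\X)$ nor $S$. It follows that $\X'':=(\X\cap S)\cup(\X'\setminus S)$ is again a Poisson process and that $\cC_B(\X'')=\cC_B(\X)$.

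On the event on the right-hand side, some $\X'$-vacant path from $a$ reaches $S$. Stop it at the first point $x$ with $\dist(x,S)\le2$. Either $x=a$ or the stopped path is $\X''$-vacant. Moreover, $x$ is joined to $B\cup\cC_B(\X'')$ by a path in $D$ of length at most $C$. So $a\leftrightarrow B$ holds after one ball $\B_C(z)$ is cleared in $\X''$.

Write $r(\lambda)$ for the probability on the right-hand side. Lemma \ref{lem:clear} gives
\[
r(\lambda)\le\P_\lambda(a\leftrightarrow B)-C\frac d{d\lambda}\P_\lambda(a\leftrightarrow B)\,.
\]
Since $r$ is non-increasing, integration yields $\eta\,r(\lambda)\le(\eta+C)\,\P_{\lambda-\eta}(a\leftrightarrow B)$.
\end{proof}

Let $\theta_\lambda(k)$ be the probability of a vacant path from $o$ to $\{|x|=k\}$. The next argument is due to Duminil-Copin, Raoufi and Tassion \cite{DRT}; we include it for completeness.

\begin{lem}[Rare long paths become frequent]\label{lem:arm}\ \\
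For $\eta>0$ and every integer $n\ge1$,
\[
\frac1n\sum_{k=0}^n\theta_{\lambda-\eta}(k)\ge\frac{c\eta}{\log(1/\theta_\lambda(n))}\,.
\]
\end{lem}

\begin{proof}
Let $E$ be the event defining $\theta_\lambda(n)$, viewed as a function of the independent variables $\X\cap\K_z$. The OSSS inequality \cite{OSSS} states that, for every randomized algorithm that determines $\I_E$,
\[
\operatorname{Var}(\I_E)\le\sum_z\P(z\text{ is revealed})\;\P(\text{resampling }z\text{ changes }\I_E)\,.
\]
Choose $k\in\{1,\dots,n\}$ uniformly. Explore the components of $V\cap\overline{\B}_n$ that meet $\partial\B_k$, cube by cube, revealing the cubes within distance $2$ of those reached. Then $z$ is revealed only if $\B_C(z)$ meets $\partial\B_k$ or a vacant path to it. By the FKG inequality, this has probability at most $C\theta_\lambda(\lfloor||z|-k|\rfloor)$. With Lemma \ref{lem:clear} and $1-\theta_\lambda(n)\ge c$, we get
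\[
\theta_\lambda(n)\le-\frac Cn\sum_{k=0}^n\theta_\lambda(k)\cdot\frac d{d\lambda}\theta_\lambda(n)\,.
\]
On $[\lambda-\eta,\lambda]$ the sum is largest at $\lambda-\eta$. Divide by $\theta_\lambda(n)$ and integrate.
\end{proof}

\section{Links across slabs}\label{sec:links}

Theorem \ref{thm:coarse} is proved by contradiction. Sections \ref{sec:links}--\ref{sec:seeds} work under its negation.

\begin{assumption}[Conduction beyond the threshold]\label{assu:H}\ \\
Put $s:=\delta^{t_d}$, $N:=\lfloor\delta^{-q}\rfloor$ and $L:=\log(1/\delta)$. Along some sequence $\delta\to0$,
\[
\M_{\lambda_c+\delta}(n)\ge s\qquad\text{for all integers }n\in[100d,N]\,.
\]
\end{assumption}

From now on $\delta$ is a sufficiently small member of this sequence. We write $A\lessapprox B$ if $A\le\delta^{-o(1)}B$, where the $o(1)$ depends only on $d$ and $\delta$. We write $A\ll B$ if $A\le\delta^cB$.

\subsection{Definition and construction of links}

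\begin{defn}[Links and ports]\label{def:link}\ \\
Let $h\ge3$ and $y,z\in\R^m$. A \emph{link} of thickness $h$ from $y$ to $z$ is a path that
\begin{itemize}
\item consists of the segment $\{y\}\times[0,1]$, a path in $\R^m\times[1,h-1]$ and the segment $\{z\}\times[h-1,h]$, and
\item is vacant for the restricted process $\X\cap(\R^m\times[0,h])$.
\end{itemize}
It is \emph{tight} if its diameter is less than $25h$. Links in other horizontal slabs are defined by translation.

Let $\fC_n$ be the set of components of $V\cap(\B'_{100n}\times[1,n-1])$. For $U\in\fC_n$, the set $U^-\subset\R^m$ of \emph{lower ports} consists of all $y$ such that $(y,1)\in U$ and $\{y\}\times[0,1]$ is vacant for $\X\cap(\R^m\times[0,n])$. The set $U^+$ of \emph{upper ports} is defined symmetrically. We put
\[
\mu(U):=\min\{|U^-|,|U^+|\}\,,\qquad\omega:=|\B_1'|\,.
\]
\end{defn}

Links in adjacent slabs are independent. Nevertheless, a link ending at $z$ and a link of the next slab starting at $z$ together form a link. Indeed, a point of $\X$ above height $h$ is at least as far from $\{z\}\times[h-1,h]$ as from $(z,h)$, and it has distance greater than $1$ from the rest of the lower link. The same holds upside down. All conditions imposed on links below are open, so endpoints can be selected measurably among rational points.

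We first turn an arbitrary crossing into links by a resampling that preserves the Poisson law. The exponential radii are borrowed from graph decomposition algorithms \cite{MPX}.

\begin{lem}[Turning a crossing into links]\label{lem:port}\ \\
Let $L\le n\le N$ and $n\le h\le2n$. There are a random closed set $Z$ and a number $p_*=p_*(\delta)\gtrapprox1$ with the following property. Let $\mathbf x$ be a locally finite set, and let $\gamma\subset V(\mathbf x)$ be a path of diameter at most $20n$ that meets the heights $0$ and $h$. Let $\X'$ be a Poisson process independent of $Z$, and consider the configuration
\[
(\mathbf x\setminus Z)\cup(\X'\cap Z)\,.
\]
With probability at least $p_*$ there are $y_0,z_0\in\R^m$ such that every $y\in\B_1'(y_0)$ has a tight link of thickness $h$ to every $z\in\B_1'(z_0)$, lying within distance $L$ of $\gamma$.
\end{lem}

\begin{proof}
Put $r:=L^{1/(2d)}$ and $\beta:=L^{1-1/(4d)}$. For the nodes $a\in\Z^m\times\{0,h\}$, let $\xi_a$ be independent with density proportional to $e^{-\beta\xi}$ on $[0,r+2]$. Set $\rho_a:=d+\xi_a$ and $Z:=\bigcup_a\overline{\B}_{\rho_a}(a)$. Passing to a subpath, we may assume that $\gamma$ runs inside the slab from the bottom to the top.

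For an upper node $a$, let $v_a$ be the first time at which $\gamma$ meets $\overline{\B}_{\rho_a+1}(a)$. These times are independent and positive, and at least one is finite. They have no atoms at finite values, because $|\gamma(v_a)-a|=\rho_a+1$. Let $E_a$ be the event that $v_a$ is the strict minimum and $\xi_a\le r$. At most $CN^m$ nodes are close enough to $\gamma$ to matter, and $CN^me^{-\beta r}\le\frac12$. Hence $\sum_a\P(E_a)\ge\frac12$.

We say that $a$ \emph{captures} $\gamma$ if $|\gamma(v)-a|\le\rho_a-1$ at some time $v<\min_{b\ne a}v_b$. At most one upper node can do so. Adding $2$ to $\xi_a$ maps $E_a$ into the event that $a$ captures $\gamma$, and multiplies the density by $e^{-2\beta}$. So a capture occurs with probability at least $\frac12e^{-2\beta}$; let $v$ be its first time.

Apply the same argument to the lower nodes and the path run backwards from time $v$. With probability at least $\frac14e^{-4\beta}$ we obtain a piece $\gamma([u,v])$ whose ends are captured by nodes $(y_0,0)$ and $(z_0,h)$, and which has distance greater than $1$ from all other balls of $Z$. This piece lies in $\R^m\times[1,h-1]$, because every other point of the slab is within distance $\sqrt d$ of two nodes of the same face.

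With conditional probability at least $e^{-Cr^d}$, the two capturing balls contain no point of $\X'$. The piece is then vacant in the new configuration. For $z\in\B_1'(z_0)$, continue it along a segment to $(z,h-1)$ and then vertically. This continuation stays in $\overline{\B}_{\rho_a-1}(a)$ for $a=(z_0,h)$, so it is vacant. Do the same at the lower end. The resulting links lie within distance $L$ of $\gamma$ and have diameter at most $22n$. Finally, $p_*:=\frac14e^{-4\beta-Cr^d}=e^{-o(L)}$.
\end{proof}

\subsection{Abundance of links}

\begin{lem}[Averaging weights]\label{lem:avg}\ \\
Let $w$ be a random weight with $\P(w[\gamma]\ge1)\ge p$ for every $\gamma$ in a deterministic family $\Gamma$. Then
\[
\text{\textup{(i)}}\ \ \Mod\Gamma\le p^{-1}\,\E\|w\|^2\,,\qquad\text{\textup{(ii)}}\ \ \Mod\Gamma\le p^{-2}\,\|\E w\|^2\,.
\]
\end{lem}

\begin{proof}
For (ii), use the weight $\E w/p$. For (i), use $\bar w:=(\E w^2/p)^{1/2}$. With $E:=\{w[\gamma]\ge1\}$, the Cauchy--Schwarz inequality gives $\P(E)\le\E[\I_Ew[\gamma]]\le\sqrt{p\,\P(E)}\;\bar w[\gamma]$. Hence $\bar w[\gamma]\ge1$.
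\end{proof}

\begin{thm}[Conduction yields links]\label{thm:links}\ \\
There is a number $\alpha\le1$ with $\alpha\gtrapprox s^{1/m}$ such that, for every integer $n\in[10L/\alpha,N]$, the following holds at intensity $\lambda_c+\delta$ for some integer $h=h(n)\in[n,2n]$.
\begin{enumerate}
\item[(a)] $\E\sum_{U\in\fC_n}\mu(U)\,\I\{\mu(U)\ge\omega\}\gtrapprox sn^m$.
\item[(b)] With probability $\gtrapprox s$, there is a tight link of thickness $h$ from $o$ to some $z$ with $|z|>\alpha n$.
\item[(c)] Let $S\subset\B_n'$ be open, and let $\Omega$ be an open subset of the unit sphere of $\R^m$ with normalized measure $\varphi$. Consider the tight links of thickness $h$ from some $y\in S$ to some $z$ with $|z-y|>\alpha n$ and $\frac{z-y}{|z-y|}\in\Omega$. Their expected modulus is $\gtrapprox s\varphi|S|/n$.
\end{enumerate}
By monotonicity, (b) and (c) persist at lower intensities.
\end{thm}

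\begin{proof}
1. \emph{Short paths.} Let $\Gamma^*$ consist of all $\gamma\in\Gamma_n$ with $\#[\gamma]\le C_1ns^{-1/2}$. For $C_1$ large, a constant weight on $[\B_{10n}]$ shows that the other paths have modulus at most $\frac12sn^{d-2}$. So $\E\Mod\Gamma^*\ge\frac12sn^{d-2}$.

2. \emph{Random placement.} Let $Gx:=Ox+\zeta e_d$, where $O$ is a uniform rotation and $\zeta$ is independent and uniform on $[-20n,20n]$. Let $\gamma\in\Gamma_n$ and $h\in[n,2n]$. With probability at least $c$, the heights of the endpoints of $O\gamma$ differ by at least $3n$. Hence $G\gamma$ meets the heights $0$ and $h$ with probability at least some $c_1>0$. Let $\tilde\X$ be obtained from $G\X$ by the resampling of Lemma \ref{lem:port}. It is a Poisson process. Given $\X$, the conclusion of that lemma holds for $G\gamma$ with probability at least $c_1p_*$. We call this a \emph{success}. The links then lie in $\B'_{11n}\times[0,h]$.

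3. \emph{Horizontal displacement.} Let $b_h(\gamma)$ be the probability, with respect to $G$, that there are $a,\bar a\in[\gamma]$ with
\[
|(Ga)_d|\le2L\,,\qquad|(G\bar a)_d-h|\le2L\,,\qquad|(Ga-G\bar a)'|\le2\alpha n\,.
\]
Only pairs with $|a-\bar a|\ge n/2$ can contribute. For such a pair, the third condition has probability at most $C\alpha^m$. Given $O$, the first has probability at most $CL/n$. The second holds for at most $CL$ integers $h$. For $\gamma\in\Gamma^*$ we conclude
\[
\sum_{h=n}^{2n}b_h(\gamma)\le CnL^2\alpha^m/s\,.
\]
Define $\alpha$ by $\alpha^m:=cp_*s/L^2$, with $c$ so small that this sum is at most $c_1p_*n/4$. Let $\Gamma^h$ be the set of $\gamma\in\Gamma^*$ with $b_h(\gamma)\le c_1p_*/2$. Each $\gamma\in\Gamma^*$ belongs to $\Gamma^h$ for at least half of the values of $h$. By Lemma \ref{lem:avg}(i), some $h=h(n)$ satisfies
\[
\E\Mod\Gamma^h\ge\tfrac14sn^{d-2}\,.
\]
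Each $\gamma\in\Gamma^h$ has, with probability at least $c_1p_*/2$, a success with $|z_0-y_0|\ge2\alpha n-4L>\alpha n+2$. For paths in $\Gamma^h$ we only count successes of this kind.

4. \emph{Proof of (a) and (b).} For (a), use the thickness $n$ and the family $\Gamma_n$. Let $W$ be the union, over all $U\in\fC_n(\tilde\X)$ with $\mu(U)\ge\omega$, of the smaller of the sets $U^-\times\{0\}$ and $U^+\times\{n\}$. For (b), use the thickness $h(n)$ and the family $\Gamma^h$. Let $W$ be the set of $(y,0)$ such that $y\in\B'_{11n}$ has a tight link in $\tilde\X$ to some $z$ with $|z-y|>\alpha n$.

In both cases, a success implies that $W$ contains one of the two unit discs. Therefore the weight
\[
w(a):=\min\big\{1,\ |W\cap\B_{3L}(Ga)|/\omega\big\}
\]
satisfies $w[\gamma]\ge1$ on a success. It vanishes unless $Ga$ is within distance $3L$ of a face of the slab, so $\E[w(a)\,|\,\X]\le CL/n$. Also $\sum_aw(a)\le CL^d|W|$. By Lemma \ref{lem:avg}(ii), applied conditionally on $\X$, the modulus of the family is $\lessapprox n^{-1}\E[|W|\,|\,\X]$. Thus $\E|W|\gtrapprox sn^m$. This is (a), and by stationarity it gives (b).

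5. \emph{Proof of (c).} Apply to $\tilde\X$ an independent uniform rotation about the vertical axis, followed by a shift that is uniform in $\B'_{12n}$. Let $\tilde G$ be the composition of these maps with $G$. Given a success for $\gamma\in\Gamma^h$, the link from $y_0$ to $z_0$ is moved into the family of (c) with probability $\varphi|S|/|\B'_{12n}|$. Let $\tilde w$ be the minimizing weight of that family in the moved configuration, and put
\[
w(a):=\sum_{z:\,|z-\tilde Ga|\le3L}\tilde w(z)\,.
\]
Then $w[\gamma]\ge1$ with conditional probability $\gtrapprox\varphi|S|n^{-m}$, and $\|w\|^2\le CL^{2d}\|\tilde w\|^2$. Lemma \ref{lem:avg}(i) gives $\E\|\tilde w\|^2\gtrapprox\varphi|S|n^{-m}\cdot sn^{d-2}$.
\end{proof}

\section{Criterion for percolation}\label{sec:criterion}

\begin{defn}[Seeds]\ \\
We say that there are \emph{$(R,K,p)$-seeds} if the following holds at intensity $\lambda_c+\delta/2$ for some integer $T\in[3,R]$. With probability at least $p$, the set of $z$ to which $o$ has a link of thickness $T$ inside $\B_R'\times[0,T]$ has measure at least $K$.
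\end{defn}

The next proof is a dynamic renormalization in the tradition of \cite{BGN,GM}. Here all costs are polynomial in $\delta$.

\begin{thm}[Seeds imply percolation]\label{thm:criterion}\ \\
Suppose that there are $(R,K,p)$-seeds with
\begin{equation}\label{eq:crit}
p\,\Big(\frac{\alpha N}R\Big)^{m-1}\gg1\qquad\text{and}\qquad\frac{\delta sKp}N\gg1\,.
\end{equation}
Then, at intensity $\lambda_c+\delta/4$, the set $V$ has an unbounded component with positive probability.
\end{thm}

\begin{proof}
Let both quantities in \eqref{eq:crit} be at least $\delta^{-2\eta}$ for a fixed $\eta>0$. In particular $\alpha N\gg R$, so Theorem \ref{thm:links} applies with $n=N$. Put $h:=h(N)$ and $J:=\lceil\delta^{-\eta}/p\rceil\le N^m$. A \emph{packet} with center $x$ is an open subset of $\B_R'(x)$ of measure at least $K$.

1. \emph{One step.} Fix a packet $S$ with center $x$ and a unit vector $e\in\R^m$. Choose $J$ caps in $\{|u|=1,\ u\cdot e>\frac12\}$, each of normalized measure at least $c/J$, with mutual distances at least $cJ^{-1/(m-1)}$. By Theorem \ref{thm:links}(c) and Lemma \ref{lem:steep}, each cap provides a tight link from $S$, except with total probability
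\[
J\exp\big(-\delta^{1+o(1)}sK/(JN)\big)\le J\exp\big(-\delta^{-\eta+o(1)}\big)\,.
\]
Select such links, with endpoints $z_1,\dots,z_J$. Their displacements $v_i$ satisfy
\begin{equation}\label{eq:step}
|z_i-x-v_i|<R\,,\qquad\alpha N<|v_i|<50N\,,\qquad v_i\cdot e>|v_i|/2\,.
\end{equation}
For $i\ne j$ we have $|v_i-v_j|\ge c\alpha NJ^{-1/(m-1)}\gg R$. So the seed events at the $z_i$ in the next slab, of thickness $T$, are conditionally independent. One of them occurs except with probability $e^{-pJ}$.

Altogether, with probability at least $1-\exp(-\delta^{-\eta/2})$, we obtain a packet at height $H:=h+T$, centered at some $z_i$, all of whose points are linked to $S$.

2. \emph{Steering.} Suppose that $x\in\B'_{200N}$ and choose $e=-x/|x|$, or any $e$ if $x=o$. If $|x|\ge100N$, then \eqref{eq:step} gives
\[
|x+v_i|^2\le|x|^2-|x||v_i|+|v_i|^2\le\big(|x|-|v_i|/4\big)^2\,.
\]
If $|x|<100N$, then $|x+v_i|<150N$. In both cases $|z_i|<200N-\alpha N/8$. So the new center lies in every ball $\B'_{200N}(u)$ with $|u|\le\alpha N/8$.

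We repeat this $I:=\lceil3200/\alpha\rceil$ times, each time in a fresh slab. In this way we can move the ball by $400Ne_1$, and likewise by $-400Ne_1$. Both runs succeed with probability at least $1-2I\exp(-\delta^{-\eta/2})$, which tends to $1$. They only use points of $\X$ in $\B'_{700N}\times[0,IH]$.

3. \emph{Oriented percolation.} Consider the sites $(i,j)\in\Z^2$ with $j\ge0$ and $i+j$ even. A site may carry a packet at height $jIH$ with center in $\B'_{200N}(400Nie_1)$. The site $(0,0)$ carries $\B_R'$. A site that carries a packet is open if both runs from it succeed. It then passes the resulting packets to $(i\pm1,j+1)$, and a site that receives two keeps the one from the left. Sites without a packet are declared open.

Given the points below height $jIH$, each site of level $j$ is closed with probability $o(1)$, and sites of that level at mutual distance at least $4$ are independent. By \cite[Theorem 4.1]{Dur}, for every dependence range there is a $\gamma_0>0$ with the following property. If any $k$ sites separated by more than this range are all closed with probability at most $\gamma_0^k$, then $(0,0)$ starts an infinite open oriented path with positive probability. This applies for small $\delta$.

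On that event, one of the two packets of level $1$ has descendants at all levels. All points of this packet are linked to the starting point of a single seed. Concatenating links, we obtain vacant paths from one point to arbitrarily large heights.
\end{proof}

\section{Construction of seeds}\label{sec:seeds}

\subsection{High dimensions: growth by sprinkling}

Here $s$ is as small as $\delta^{d-33}$, so we can afford only a bounded number of factors $s$. We therefore grow clusters along long paths that are present with probability about $\delta$. Conduction is used only at the end, to reach the faces of a slab.

\begin{lem}[Seeds for $d\ge34$]\label{lem:seed-high}\ \\
If $d\ge34$, there are $(R,K,p)$-seeds satisfying \eqref{eq:crit}.
\end{lem}

\begin{proof}
We have $s=\delta^{m-32}$ and $N=\lfloor\delta^{-16}\rfloor$. Put
\[
\ell:=\lceil\delta^{-8}\rceil\,,\qquad\lambda_k:=\lambda_c+\frac{7\delta}8-\frac{k\delta}{8d}\,.
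\]
Note that $\lambda_{m+2}\ge\lambda_c+\delta/2$.

1. \emph{Long paths.} Since $\Mod\Gamma_N\le CN^d$, Assumption \ref{assu:H} gives $\P_{\lambda_c+\delta}(\Gamma_N\ne\emptyset)\ge csN^{-2}$. A union bound over the starting cube and the FKG inequality yield $\theta_{\lambda_c+\delta}(N)\ge csN^{-d-2}$. By Lemma \ref{lem:arm},
\[
\frac\ell N+\theta_{\lambda_0}(\ell)\ge\frac1N\sum_{k=0}^N\theta_{\lambda_0}(k)\ge\frac{c\delta}L\,.
\]
Hence $\theta_{\lambda_k}(\ell)\gtrapprox\delta$ for all $k\ge0$.

2. \emph{Growth of volumes.} Let $D_k:=\overline{\B}_{(3k+1)\ell}$, $v_0:=1$ and $v_{k+1}:=\ell v_k^{1-1/m}$. Summing over the components $U$ of $V\cap D_k$, define
\[
F_k:=\E_{\lambda_k}\sum_U|U|\min\{|U|/v_k,1\}\,.
\]
Clearly $F_0\ge c\ell^d$. We claim that
\begin{equation}\label{eq:growth}
F_{k+1}\gtrapprox\delta^2F_k\qquad(0\le k<m)\,.
\end{equation}
By monotonicity, components with $|U|>v_{k+1}$ contribute at most $F_{k+1}$ to $F_k$. In the rest of this step, $U$ runs over the other components of $V(\X)\cap D_k$ at intensity $\lambda_k$. With $W:=\sum_U|U|\min\{|U|/v_k,1\}$, it suffices to show $F_{k+1}\gtrapprox\delta^2\,\E W$.

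Let $B$ be an independent Poisson process of intensity $1/v_{k+1}$ in $D_k$. Then
\begin{equation}\label{eq:ghost}
F_{k+1}\ge\int_{D_{k+1}}\P_{\lambda_{k+1}}(x\leftrightarrow B\text{ in }D_{k+1})\,dx\,.
\end{equation}
Given $\X$, the components $U$ meet $B$ independently, with probabilities at least
\[
\frac{|U|}{2v_{k+1}}\ge\frac{|U|^{1/m}}{2\ell}\min\{|U|/v_k,1\}=:\beta_U\,.
\]
Using extra randomness, choose conditionally independent indicators $\xi_U\le\I\{U\cap B\ne\emptyset\}$ with means $\beta_U$.

Fix points $\gamma_1,\dots,\gamma_\ell$ with $|\gamma_j|=j$. Let $\Sigma:=\bigcup_j\B_{1/2}(\gamma_j)$, let $O$ be an independent uniform rotation, and put
\[
Y_x:=\sum_U\xi_U\,|U|^{-1/m}\,|U\cap(x+O\Sigma)|\,.
\]
We estimate two moments, conditionally on $\X$. By Fubini's theorem,
\[
\int_{\R^d}\E Y_x\,dx=\frac{|\Sigma|}{2\ell}\,W=cW\,.
\]
Let $u\in\R^d$ and $a\in\B_{1/2}(\gamma_i)$. The random ball $u+O(\B_{1/2}(\gamma_j)-a)$ covers any given point with probability at most $C(1+|i-j|)^{-m}$. Therefore
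\[
\E\,|U\cap(u+O(\Sigma-a))|\le C\sum_{j\ge1}\min\{1,|U|j^{-m}\}\le C|U|^{1/m}\,.
\]
Integrating over $u\in U$ and $a\in\Sigma$ gives $\int\E|U\cap(x+O\Sigma)|^2\,dx\le C\ell|U|^{1+1/m}$. Also $\E[Y_x\,|\,O]\le|\Sigma|/(2\ell)\le C$. Since the $\xi_U$ are independent,
\[
\int\E Y_x^2\,dx\le C\int\E Y_x\,dx+C\ell\sum_U\beta_U|U|^{1-1/m}\le CW\,.
\]
The Cauchy--Schwarz inequality now yields $\int\P(Y_x>0)\,dx\ge cW$.

Let $\X'$ be an independent copy of $\X$. With probability $\theta_{\lambda_k}(\ell)$ it has a vacant path from $o$ to $\partial\B_\ell$ inside $\overline\B_\ell$, and we choose the $\gamma_j$ on this path. Suppose that $Y_x>0$. Then the image of the path in the Poisson process $x+O\X'$ lies in $D_{k+1}$ and comes within distance $\frac12$ of $\cC_B(\X)$. Lemma \ref{lem:glue}, applied in $D_{k+1}$ for each value of $B$, and \eqref{eq:ghost} give
\[
F_{k+1}\ge c\delta\,\theta_{\lambda_k}(\ell)\,\E W\,.
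\]
This proves \eqref{eq:growth}.

We have $v_m=\ell^{m(1-(1-1/m)^m)}\ge\ell^{5m/8}\ge\delta^{-5m}$. Let $\chi$ be the expected volume of the component of $o$ in $V\cap\B_{6d\ell}$ at intensity $\lambda_m$. As $D_m$ has diameter less than $6d\ell$,
\begin{equation}\label{eq:chi}
\chi\ge|D_m|^{-1}v_mF_m\gtrapprox\delta^{-3m}\,.
\end{equation}

3. \emph{Reaching the faces.} Since $\alpha\gtrapprox\delta$, Theorem \ref{thm:links} applies with $n=20d\ell$. Let $T:=h(20d\ell)$ and restrict all processes to $\R^m\times[0,T]$. By part (b), a tight link from $o$ exists with probability $\gtrapprox s$.

Let $D$ be the cylinder $\overline{\B'_{30T}}\times[1,T-1]$ with the segment $\{o\}\times[0,1]$ attached. Let $\cC$ be the component of $o$ in $V\cap D$. A tight link from $o$ in $\X'$ reaches a point $x$ of height $T/2$, and $\B_{6d\ell}(x)\subset D$. The points $b\in D$ that are joined to $x$ in the independent process $\X$ have expected volume at least $\chi$. We apply Lemma \ref{lem:glue} with $a=o$ and $B=\{b\}$ and integrate over $b$. This gives
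\[
\E_{\lambda_{m+1}}|\cC|\gtrapprox\delta s\chi\,.
\]

Some horizontal section of $\cC$, at a height in $(1,T-1)$, has measure at least $|\cC|/T$. By reflection, $\X'$ has a tight link ending at $(o,T)$ with probability $\gtrapprox s$, and this link passes through every height. So its translate by $z\in\R^m$ meets that section for a set of $z$ of measure at least $|\cC|/T$. These translates stay in $\B'_{60T}\times[0,T]$.

Apply Lemma \ref{lem:glue} to $a=(z,T)$, $B=\{o\}$ and the process $\X'+(z,0)$. The domain is the cylinder of radius $60T$ with the lower segment at $o$ and the upper segment at $z$. Let $R:=61T$, and let $Y$ be the measure of the set of $z$ linked to $o$ inside $\B_R'\times[0,T]$. Integrating over $z$ and using \eqref{eq:chi}, we obtain
\[
\E_{\lambda_{m+2}}Y\gtrapprox\frac{\delta^2s^2\chi}T\gtrapprox\delta^{-m-54}\,.
\]

4. \emph{The parameters.} Since $Y\le C\delta^{-8m}$, a dyadic decomposition provides $K\le C\delta^{-8m}$ such that $p:=\P_{\lambda_{m+2}}(Y\ge K)$ satisfies $Kp\gtrapprox\delta^{-m-54}$. In particular $p\gtrapprox\delta^{7m-54}$. Moreover, $\alpha N/R\gtrapprox\delta^{-7}$. Hence
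\[
p\Big(\frac{\alpha N}R\Big)^{m-1}\gtrapprox\delta^{-47}\,,\qquad\frac{\delta sKp}N\gtrapprox\delta^{-69}\,.\qedhere
\]
\end{proof}

\subsection{Low dimensions: merging without sprinkling}

In low dimensions we cannot afford the powers of $\delta$ lost in \eqref{eq:growth}, but we can afford many factors $s$. We raise the top of a slab and count the mergers of clusters, in the spirit of \cite{BT}.

\begin{lem}[Seeds for $3\le d\le33$]\label{lem:seed-low}\ \\
If $3\le d\le33$, there are $(R,K,p)$-seeds satisfying \eqref{eq:crit}.
\end{lem}

\begin{proof}
We have $s=\delta^{1/120}$ and $N=\lfloor\delta^{-1.245}\rfloor$, and we work at intensity $\lambda_c+\delta$. Put $T:=\lceil Ns^2\rceil$ and $K:=(Ts^{11})^m$. Let $k$ run over the $O(L)$ numbers $\omega,2\omega,4\omega,\dots$ below $K$. Set
\[
n_k:=\big\lceil(k/s^4)^{1/m}\big\rceil\,,\qquad h_k:=h(n_k)\le CTs^9\,.
\]
Here $n_k$ lies in the range of Theorem \ref{thm:links}. For integers $n\in[T,3T]$ define
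\[
\Phi_k(n):=\sum_{U\in\fC_n}(|U^-|-k)_+\,,\qquad\varrho_k(n):=\frac k{T^m}\,\#\{U\in\fC_n\,|\,k\le\mu(U)<2k\}\,.
\]
Then $\Phi_k$ is non-decreasing in $n$ and bounded by $CT^m$. If $j\ge2$ of the components counted by $\varrho_k(n)$ later belong to one component, this raises $\Phi_k$ by at least $(j-1)k\ge jk/2$.

1. \emph{A radial kernel.} Select an endpoint $z$ in Theorem \ref{thm:links}(b) for $n_k$ and rotate it uniformly. This defines a rotation invariant measure $\nu$ on $\{\alpha n_k<|z|<25h_k\}$ of mass $\psi$, where $s\lessapprox\psi\le1$. By the symmetries of $\X$, an open set $A\subset\R^m$ has a tight link of thickness $h_k$ to the point $x$ with probability at least $\nu*\I_A(x)$.

The Fourier decay of the surface measure of a sphere gives $|\hat\nu(\xi)|^2\le C\psi^2(\alpha n_k|\xi|)^{1-m}$. Let $|A|=k$. We use $|\hat\I_A|\le k$ for $|\xi|\le k^{-1/m}$ and Plancherel's identity for the other frequencies. This yields
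\begin{equation}\label{eq:fourier}
\|\nu*\I_A\|_2^2\le C\psi^2k\Big(\frac{k^{1/m}}{\alpha n_k}\Big)^{m-1}\le\psi^2k\tau\qquad\text{with}\quad\tau\lessapprox s^{3(m-1)/m}\le s^{3/2}\,.
\end{equation}

2. \emph{Mergers in one layer.} Let $T\le n<2T$ and condition on the points below height $n$. For each $U$ counted by $\varrho:=\varrho_k(n)$, choose an open set $A_U\subset U^+$ of measure $k$. These sets are disjoint, and their union $S$ has measure $\varrho T^m$. By the FKG inequality, in the slab between the heights $n$ and $n+h_k$, both $A_U$ and $S\setminus A_U$ have a tight link to $x$ with probability at least
\[
f_U(x):=(\nu*\I_{A_U})(x)\cdot(\nu*\I_{S\setminus A_U})(x)\,.
\]
In that case $U$ merges in $\fC_{n+h_k}$ with another counted component.

These events are independent for the points $x$ of any translate of $60h_k\Z^m$. On some translate, the sum of $f_U$ is at least $(60h_k)^{-m}\int f_U$. Since $\int f_U\le k\le h_k^m$, the component $U$ merges with probability at least $ch_k^{-m}\int f_U$. By the Cauchy--Schwarz inequality on $\B'_{CT}$ and \eqref{eq:fourier},
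\[
\sum_U\int f_U=\|\nu*\I_S\|_2^2-\sum_U\|\nu*\I_{A_U}\|_2^2\ge\psi^2T^m(c\varrho^2-\tau\varrho)\,.
\]
Using $kh_k^{-m}\ge cs^4$, we conclude
\[
\E\big[\Phi_k(n+h_k)-\Phi_k(n)\big]\ge cs^4\psi^2T^m\big(\E[\varrho_k(n)^2]-C\tau^2\big)\,.
\]

3. \emph{Small components are rare.} Summed over $T\le n<2T$, the left-hand side telescopes to at most $Ch_kT^m$. Therefore
\[
\frac1T\sum_{n=T}^{2T-1}\E[\varrho_k(n)^2]\lessapprox s^3+\frac{h_k}{Ts^6}\lessapprox s^3\,.
\]
Hence some $n\in[T,2T)$ satisfies $\sum_k\E\varrho_k(n)\lessapprox s^{3/2}\ll s$. For this $n$, components with $\mu(U)<K$ are negligible in Theorem \ref{thm:links}(a), and so
\[
\E\sum_{U\in\fC_n}|U^-|\,\I\{|U^+|\ge K\}\gtrapprox sT^m\,.
\]
Thus some $y\in\B'_{200T}$ is, with probability $p\gtrapprox s$, a lower port of a component with $|U^+|\ge K$. By stationarity and monotonicity, there are $(R,K,p)$-seeds with $R=400T$.

4. \emph{The parameters.} We have $\alpha N/R\gtrapprox s^{-3/2}$, so the first quantity in \eqref{eq:crit} is $\gtrapprox s^{-1/2}$. The second is $\gtrapprox\delta s^{13m+2}N^{m-1}$. Its exponent in $\delta$ equals
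\[
1+\frac{13m+2}{120}-1.245\,(m-1)\,.
\]
This is less than $-0.01$ for $m=2$ and decreases in $m$.
\end{proof}

\section{Proof of main theorem (Theorem \ref{thm:main})}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:coarse}]
If the statement fails, Assumption \ref{assu:H} holds. Lemma \ref{lem:seed-high} or Lemma \ref{lem:seed-low} then provides seeds satisfying \eqref{eq:crit}. By Theorem \ref{thm:criterion}, the vacant set percolates at the intensity $\lambda_c+\delta/4$. This contradicts the definition of $\lambda_c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\delta>0$ be small, and define $\delta'$ by $(\lambda_c-\delta)(1+\delta')^d=\lambda_c+\delta$. Then $c\delta\le\delta'\le C\delta$. Apply Lemma \ref{lem:necks} with $\delta'$ and with the scale $n$ from Theorem \ref{thm:coarse}. This gives
\[
\A(\lambda_c-\delta,\delta^d)\le C\delta^{t_d}+C\delta^{d-1/2-2q}|\log\delta|^m\,.
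\]
For $d\ge34$ we have $d-\frac12-2q=t_d+\frac12$. For $3\le d\le33$ we have $d-\frac12-2q\ge\frac1{100}>t_d$. In both cases the right-hand side is at most $C\delta^{t_d}$.

By monotonicity, $\A(\lambda,\kappa)\le C\delta^{t_d}$ for every small $\delta>(\lambda_c-\lambda)_++\kappa^{1/d}$. Since $\A\le1$, the smallness restriction can be dropped after enlarging $C$. Taking the infimum over $\delta$ completes the proof.
\end{proof}

\begin{thebibliography}{OSSS05}

\bibitem[BGN91]{BGN} D.~J. Barsky, G.~R. Grimmett and C.~M. Newman. Percolation in half-spaces: equality of critical densities and continuity of the percolation probability. \emph{Probab. Theory Related Fields} 90:111--148, 1991.

\bibitem[BT17]{BT} I.~Benjamini and V.~Tassion. Homogenization via sprinkling. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 53:997--1005, 2017.

\bibitem[CC86]{CC} J.~T. Chayes and L.~Chayes. Bulk transport properties and exponent inequalities for random resistor and flow networks. \emph{Comm. Math. Phys.} 105:133--152, 1986.

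\bibitem[DKT21]{DKT} H.~Duminil-Copin, G.~Kozma and V.~Tassion. Upper bounds on the percolation correlation length. In \emph{In and Out of Equilibrium 3}. Birkh\"auser, 2021.

\bibitem[DRT20]{DRT} H.~Duminil-Copin, A.~Raoufi and V.~Tassion. Subcritical phase of $d$-dimensional Poisson--Boolean percolation and its vacant set. \emph{Ann. H. Lebesgue} 3:677--700, 2020.

\bibitem[DT16]{DT} H.~Duminil-Copin and V.~Tassion. A new proof of the sharpness of the phase transition for Bernoulli percolation and the Ising model. \emph{Comm. Math. Phys.} 343:725--745, 2016.

\bibitem[Duf62]{Duf} R.~J. Duffin. The extremal length of a network. \emph{J. Math. Anal. Appl.} 5:200--215, 1962.

\bibitem[Dur95]{Dur} R.~Durrett. Ten lectures on particle systems. In \emph{Lectures on Probability Theory}, Lecture Notes in Math. 1608. Springer, 1995.

\bibitem[FHS87]{FHS} S.~Feng, B.~I. Halperin and P.~N. Sen. Transport properties of continuum systems near the percolation threshold. \emph{Phys. Rev. B} 35:197--214, 1987.

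\bibitem[GHL26]{GHL} C.~Gu, T.~Hutchcroft and X.~Li. Diffusivity and metric exponents for slightly supercritical percolation in high dimensions. arXiv:2611.30115, 2026.

\bibitem[GM90]{GM} G.~R. Grimmett and J.~M. Marstrand. The supercritical phase of percolation is well behaved. \emph{Proc. Roy. Soc. London Ser. A} 430:439--457, 1990.

\bibitem[Gol92]{Gol} K.~Golden. Exponent inequalities for the bulk conductivity of a hierarchical model. \emph{Comm. Math. Phys.} 143:467--499, 1992.

\bibitem[GP97]{GP} G.~R. Grimmett and M.~S.~T. Piza. Decay of correlations in random-cluster models. \emph{Comm. Math. Phys.} 189:465--480, 1997.

\bibitem[HFS85]{HFS} B.~I. Halperin, S.~Feng and P.~N. Sen. Differences between lattice and continuum percolation transport exponents. \emph{Phys. Rev. Lett.} 54:2391--2394, 1985.

\bibitem[HJV21]{HJV} M.~Heida, B.~Jahnel and A.~D. Vu. Stochastic homogenization on irregularly perforated domains. arXiv:2110.03256, 2021.

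\bibitem[JKO94]{JKO} V.~V. Jikov, S.~M. Kozlov and O.~A. Oleinik. \emph{Homogenization of Differential Operators and Integral Functionals}. Springer, 1994.

\bibitem[Ker83]{Ker} A.~R. Kerstein. Equivalence of the void percolation problem for overlapping spheres and a network problem. \emph{J. Phys. A} 16:3071--3075, 1983.

\bibitem[KN24]{KN} G.~Kozma and S.~Nitzan. A reduction of the $\theta(p_c)=0$ problem to a conjectured inequality. arXiv:2401.12397, 2024.

\bibitem[LP17]{LP} G.~Last and M.~Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.

\bibitem[MPX13]{MPX} G.~L. Miller, R.~Peng and S.~C. Xu. Parallel graph decompositions using random shifts. In \emph{Proc. 25th SPAA}, 196--203, 2013.

\bibitem[MR96]{MR} R.~Meester and R.~Roy. \emph{Continuum Percolation}. Cambridge University Press, 1996.

\bibitem[OSSS05]{OSSS} R.~O'Donnell, M.~Saks, O.~Schramm and R.~Servedio. Every decision tree has an influential variable. In \emph{Proc. 46th FOCS}, 31--39, 2005.

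\bibitem[SJ01]{SJ} O.~Stenull and H.-K. Janssen. Conductivity of continuum percolating systems. \emph{Phys. Rev. E} 64:056105, 2001.

\bibitem[Str82]{Str} J.~P. Straley. Non-universal threshold behaviour of random resistor networks with anomalous distributions of conductances. \emph{J. Phys. C} 15:2343, 1982.

\end{thebibliography}

\end{document}
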